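\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\ol}{\overline}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathbb D}
\newcommand{\BB}{\mathbb B}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\calA}{\mathcal A}
\newcommand{\calD}{\mathcal D}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\calK}{\mathcal K}
\newcommand{\HS}{\mathfrak S_2}
\newcommand{\la}{\lambda}
\newcommand{\vphi}{\varphi}
\newcommand{\<}{\langle}
\renewcommand{\>}{\rangle}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\tr}{\operatorname{tr}}

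\begin{document}
\title[Dynamical Sampling beyond normal operators]
{Dynamical Sampling on Finite Index Sets\\ beyond Normal Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cabrelli, Molter, Paternostro, and Philipp characterized the frames $(A^nf_i)_{n\ge0,\,i\in I}$ with $A$ normal and $I$ finite. We remove the assumption of normality. Our criterion is a local test, made of two inequalities at each point of the unit disk. For hyponormal $A$, the system is a frame if and only if $A^*$ is strongly stable and the $f_i$ pass the test. For an arbitrary bounded $A$, it is a frame if and only if $A^*$ is similar to a strongly stable contraction, the $f_i$ pass the test, and some family passes the test for $A^*$. The last condition is automatic for complex symmetric operators, but it cannot be omitted even when $A^*$ is subnormal. The main step is a corona theorem for operator-valued functions, which we prove with Brownian motion and Hilbert's inequality.
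\end{abstract}

\maketitle

\section{Introduction}
Let $A$ be a bounded operator on a Hilbert space $\calH$ and let $f_i$, $i\in I$, be finitely many vectors. We ask when
$$
\calA := (A^nf_i)_{n\in\N,\,i\in I}
$$
is a frame for $\calH$. In Dynamical Sampling, the frame property says that a state which evolves under $A^*$ can be recovered stably from the readings of $|I|$ fixed sensors. See \cite{acmt} and the survey \cite{ackm} for the background.

\subsection{Motivation and idea of the local test}
For normal $A$ the answer is expressed through eigenvalues: $A$ has to be diagonal, and the sensors have to detect each eigenvector with a prescribed strength. A non-normal operator can generate a frame without having any eigenvalue, so this description must be replaced.

A natural substitute uses approximate eigenvectors. If $h$ is a unit vector and $\|(A-z)^*h\|$ is small compared with $1-|z|^2$, then $\sum_i|\<h,f_i\>|^2$ should be at least of the order $1-|z|^2$. This requirement, together with a matching upper estimate, is what we call the \emph{local test} (Definition \ref{d:test}). It involves one point $z$ at a time. The problem is to decide when it implies the frame inequality.

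\subsection{Earlier work and the contribution of this paper}
One orbit of a diagonal operator was treated in \cite{acmt}. Cabrelli, Molter, Paternostro, and Philipp \cite{cmpp} solved the problem for normal $A$ and finite $I$ (Theorem \ref{t:cmpp} below). Cabrelli, Molter, and Su\'arez \cite{cms1} then replaced the least explicit of their conditions by a condition on small clusters of eigenvalues.

For non-normal $A$, the criterion in \cite[Theorem 3.2]{cmpp} asks for an invertible solution of a Stein equation, and this solution is the frame operator itself. The papers \cite{chp,cms2} describe frames of orbits up to similarity by model spaces. If $A$ is already known to be similar to a model operator of finite multiplicity, the generators are described by the matrix corona theorem, see \cite{f,cms2}. These results do not say how to recognize such an operator.

The lower half of the local test is the discrete form of the Hautus test of Russell and Weiss \cite{rw}, who conjectured that it implies exact observability. Jacob and Zwart proved this for diagonal systems with finitely many outputs \cite{jz1}, which is the counterpart in control theory of the result in \cite{cms1}. They also disproved the conjecture in general \cite{jz2}, and showed that the test is insufficient for strongly stable contraction semigroups \cite{jz3}. A recent positive result for analytic semigroups is due to Haak and Schwenninger \cite{hs}.

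Our main result, Theorem \ref{t:main}, characterizes the frame property for every bounded $A$ and every finite $I$. It shows that, for a strongly stable contraction $A^*$, what the local test lacks is exactly that \emph{some} family should pass the same test for the adjoint. This extra condition is automatic for two large classes which contain all normal operators: hyponormal operators (Theorem \ref{t:hypo}) and complex symmetric operators (Corollary \ref{c:sym}). For normal $A$ we also obtain a criterion for $\calA$ to be a frame for its closed span. Example \ref{ex:bergman} shows that the extra condition cannot be dropped in general.

The proof leads to a corona problem for operator-valued functions. Treil showed that the corona theorem fails in this setting, even for functions with one-dimensional kernels \cite{t}. We prove that it holds as soon as the kernels are detected by finitely many bounded holomorphic functionals (Theorem \ref{t:corona}). To our knowledge this is new. Its proof ends with an application of the curvature criterion of Treil and Wick \cite{tw}, and our work consists in verifying their hypothesis. Brownian motion was brought into corona problems by Varopoulos \cite{v}, and testing a triangular truncation against the Hilbert matrix is a classical device, see \cite{kp}.

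\subsection{Outline}
In Section \ref{s:general} we state the characterization and reduce it to the corona theorem. Section \ref{s:hypo} contains the consequences for special classes of operators and two examples. The corona theorem is proved in Section \ref{s:corona}. The results that we quote are stated in two appendices.

\subsection{Notation}
We write $\N=\{0,1,\dots\}$, and $\D$ is the open unit disk. For $z\in\D$ let
$$
b_z(\zeta)=\frac{\zeta-z}{1-\ol z\zeta},\qquad
K_z(\zeta)=\frac{\sqrt{1-|z|^2}}{1-\ol z\zeta}.
$$
The pseudo-hyperbolic distance is $\varrho(z,w)=|b_z(w)|$, and $\BB_s(z)$ is the open $\varrho$-ball with center $z$ and radius $s$. For $0<s<1$, a set $\Omega\subset\D$ is an \emph{$s$-net} if it meets every ball $\BB_s(z)$. A \emph{net} is an $s$-net for some $s<1$.

Hilbert spaces are complex and separable. By $L(E_1,E_2)$ and $\HS(E_1,E_2)$ we denote the bounded and the Hilbert--Schmidt operators, with norms $\|\cdot\|$ and $\|\cdot\|_2$. The $E$-valued Hardy space on $\D$ is $H^2(E)$. An operator $T$ is \emph{strongly stable} if $T^nh\to0$ for every $h$.

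\section{Dynamical Sampling with arbitrary bounded operators}\label{s:general}
We begin with the theorem that we are going to extend. Its last condition is given in the equivalent form of \cite[Remark 2.4(c)]{cmpp}.

\begin{thm}[{\cite[Theorem 2.3]{cmpp}}]\label{t:cmpp}
Let $A$ be normal and $I$ finite. Then $\calA$ is a frame for $\calH$ if and only if the following hold.
\begin{enumerate}
\item[{\rm (a)}] $A=\sum_j\la_jQ_j$ is diagonal, with distinct eigenvalues $\la_j$ and eigenprojections $Q_j$ of rank at most $|I|$.
\item[{\rm (b)}] $(\la_j)$ is a union of $|I|$ uniformly separated sequences in $\D$.
\item[{\rm (c)}] $\sum_i|\<h,f_i\>|^2$ is comparable to $(1-|\la_j|^2)\|h\|^2$, uniformly in $j$ and $h\in Q_j\calH$.
\item[{\rm (d)}] Every vector in $\calH$ has the form $\sum_{i,j}\vphi_i(\la_j)Q_jf_i$ with $\vphi_i\in H^2(\C)$.
\end{enumerate}
\end{thm}

\begin{defn}\label{d:test}
Let $A\in L(\calH)$ with $\sigma(A)\subset\ol\D$, and let $\Omega\subset\D$. An at most countable family $(f_i)$ in $\calH$ \emph{passes the local test for $A$ on $\Omega$} if there are $\alpha,\beta>0$ such that
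\begin{equation}\label{e:U}
(1-|z|^2)\sum_i\|(1-\ol zA)^{-1}f_i\|^2\le\beta
\end{equation}
for all $z\in\D$, and
\begin{equation}\label{e:L}
\|(A-z)^*h\|^2+(1-|z|^2)\sum_i|\<h,f_i\>|^2\ge\alpha(1-|z|^2)^2\|h\|^2
\end{equation}
for all $z\in\Omega$ and $h\in\calH$.
\end{defn}

Our main result reads as follows.

\begin{thm}\label{t:main}
Let $A\in L(\calH)$ and let $I$ be finite. Then $\calA$ is a frame for $\calH$ if and only if the following conditions hold.
\begin{enumerate}
\item[{\rm (i)}] $A^*$ is similar to a strongly stable contraction.
\item[{\rm (ii)}] $(f_i)_{i\in I}$ passes the local test for $A$ on $\D$.
\item[{\rm (iii)}] Some family $(g_j)_{j\in J}$ passes the local test for $A^*$ on some net.
\end{enumerate}
In this case {\rm (iii)} holds with $|J|\le|I|$ and with the net $\D$.
\end{thm}

Some comments precede the proof.

\begin{rem}\label{r:main}
(a) For diagonal $A$, inequality \eqref{e:L} at $z=\la_j$ contains the lower estimate in Theorem \ref{t:cmpp}(c). For the shift on $H^2(\C)$, \eqref{e:U} says that the $f_i$ are bounded, and \eqref{e:L} with $h=K_z$ is the corona condition $\sum_i|f_i(z)|^2\ge\alpha$.

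\smallskip
(b) Condition (iii) concerns $A$ alone. No relation between the $g_j$ and the $f_i$ is required.

\smallskip
(c) If $L$ is boundedly invertible, then (i)--(iii) and the frame property are unchanged when $A$, $f_i$, $g_j$ are replaced by $LAL^{-1}$, $Lf_i$, $(L^*)^{-1}g_j$.

\smallskip
(d) If $\|A\|\le1$, the proof gives frame bounds which depend only on $|I|$, the constants in the two tests, and the parameter $s$ of the net. We do not claim that these bounds are optimal.
\end{rem}

The substance of Theorem \ref{t:main} lies in the next result, which is proved in Section \ref{s:corona}.

\begin{thm}\label{t:corona}
Let $\Psi:\D\to L(E_1,E_2)$ and $R:\D\to\HS(E_1,E_3)$ be holomorphic, with $\|\Psi(z)\|\le1$ and $\|R(z)\|_2\le1$ on $\D$. Let $0<\delta\le1$, let $\Omega$ be an $s$-net, and assume that
\begin{align}
\Psi(z)\Psi(z)^*&\ge\delta^2, && z\in\D,\label{e:onto}\\
\|R(z)x\|&\ge\delta\|x\|, && z\in\Omega,\ x\in\ker\Psi(z).\label{e:detect}
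\end{align}
Then there is a holomorphic $G:\D\to L(E_2,E_1)$ with $\Psi(z)G(z)=1$ and $\|G(z)\|\le C(\delta,s)$ for all $z\in\D$.
\end{thm}

The following lemma turns the local test into a corona condition. It uses the defect space $\calD_{A^*}$, the characteristic function $\Theta_A$, and the isometric dilation $V$ on $\calK$ from Appendix \ref{a:contractions}.

\begin{lem}\label{l:lift}
Let $\|A\|\le1$ and let an at most countable family $(f_i)_{i\in I}$ pass the local test for $A$ on $\Omega$. Then there is a holomorphic $\Phi:\D\to\HS(\ell^2(I),\calD_{A^*})$ such that $\|\Phi(z)\|_2^2\le c_0\beta$ on $\D$ and
$$
\Theta_A(z)\Theta_A(z)^*+\Phi(z)\Phi(z)^*\ge\kappa,\qquad z\in\Omega.
$$
Here $c_0$ is the constant from Theorem \ref{t:jp}, and $\kappa>0$ depends only on $\alpha$ and $\beta$. If $A^*$ is strongly stable, then the columns $\Phi_i$ of $\Phi$ satisfy $A^nf_i=P_\calH(\zeta^n\Phi_i)$.
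\end{lem}
\begin{proof}
By \eqref{e:U}, Theorem \ref{t:jp} applies to the contraction $\bigoplus_iA$ and the single vector $(f_i)_i$. Thus $p\mapsto(p(A)f_i)_i$ extends from the polynomials to an operator $H^2(\C)\to\bigoplus_i\calH$ of norm at most $\sqrt{c_0\beta}$. We lift it by Theorem \ref{t:clt} to the dilation $\bigoplus_iV$. This gives vectors $\tilde f_i\in\calK$ with $P_\calH\tilde f_i=f_i$ and
\begin{equation}\label{e:lifted}
\sum_i\|K_z(V)\tilde f_i\|^2\le c_0\beta,\qquad z\in\D.
\end{equation}
Let $\Phi_i$ be the component of $\tilde f_i$ in $H^2(\calD_{A^*})$, and put $\Phi(z)y=\sum_iy_i\Phi_i(z)$. Since $\|\Phi_i(z)\|\le\|K_z\Phi_i\|$, the bound for $\Phi$ follows from \eqref{e:lifted}. If $A^*$ is strongly stable, then $\tilde f_i=\Phi_i$, which gives the last assertion.

Fix $z\in\Omega$. For $h\in\calH$ put $x=(1-zA^*)^{-1}h$. Then
$$
h=(1-|z|^2)x-z(A-z)^*x,\qquad (A-z)^*x=b_z(A)^*h,
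$$
and $\sqrt{1-|z|^2}\,\<x,f_i\>=\<h,K_z(A)f_i\>$. Hence \eqref{e:L}, applied to $x$, yields
\begin{equation}\label{e:moebius}
\|h\|\le(1+\alpha^{-1/2})\Big(\|b_z(A)^*h\|+\Big(\sum_i|\<h,K_z(A)f_i\>|^2\Big)^{1/2}\Big).
\end{equation}
Now let $u\in\calD_{A^*}$ be a unit vector, $t=\|\Theta_A(z)^*u\|$, and $h=P_\calH(K_zu)$. By \eqref{e:distance}, $\|h-K_zu\|=t$. Since $b_z(V)^*$ is a contraction which extends $b_z(A)^*$ and annihilates $K_zu$, we have $\|b_z(A)^*h\|\le t$. Moreover,
$$
\<h,K_z(A)f_i\>=\<h,K_z(V)\tilde f_i\>=\<u,\Phi_i(z)\>+\<h-K_zu,K_z(V)\tilde f_i\>.
$$
From \eqref{e:lifted} and \eqref{e:moebius} we obtain
$$
1-t\le(1+\alpha^{-1/2})\big(t+\|\Phi(z)^*u\|+\sqrt{c_0\beta}\,t\big).
$$
So $t^2+\|\Phi(z)^*u\|^2$ is bounded below in terms of $\alpha$ and $\beta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
Let $\calA$ be a frame with frame operator $S$. By Remark \ref{r:main}(c) with $L=S^{-1/2}$, we may assume that $\calA$ is a Parseval frame. Then
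$$
\|A^{*k}h\|^2=\sum_{n\ge k}\sum_{i\in I}|\<h,A^nf_i\>|^2,\qquad k\in\N.
$$
Hence $A^*$ is a strongly stable contraction and $\|D_{A^*}h\|^2=\sum_i|\<h,f_i\>|^2$. Every contraction satisfies
\begin{equation}\label{e:identity}
\|(A-z)^*h\|^2+(1-|z|^2)\|D_{A^*}h\|^2=\|(1-zA^*)h\|^2.
\end{equation}
The right-hand side is at least $(1-|z|)^2\|h\|^2$, so \eqref{e:L} holds on $\D$ with $\alpha=1/4$. The identity also gives $(1-|z|^2)|\<h,f_i\>|^2\le\|(1-zA^*)h\|^2$ for every $h$, and hence \eqref{e:U} with $\beta=|I|$. By Theorem \ref{t:model}, $\dim\calD_A\le\dim\calD_{A^*}\le|I|$. So there are at most $|I|$ vectors $g_j$ with $\|D_Ah\|^2=\sum_j|\<h,g_j\>|^2$. The same argument, with $A$ and $A^*$ interchanged, shows that they pass the local test for $A^*$ on $\D$.

Conversely, assume (i)--(iii). We may suppose that $A^*$ is itself a strongly stable contraction. Write $\Theta=\Theta_A$. By (ii) and Lemma \ref{l:lift} there is a bounded holomorphic $\Phi$ with $A^nf_i=P_\calH(\zeta^n\Phi_i)$ and
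\begin{equation}\label{e:row}
\Theta(z)\Theta(z)^*+\Phi(z)\Phi(z)^*\ge\kappa,\qquad z\in\D.
\end{equation}
Applying the lemma to $A^*$ and $(g_j)$ gives a second function $\Phi_*$. Then $\Upsilon(z):=\Phi_*(\ol z)^*$ is bounded and holomorphic with values in $\HS(\calD_A,\ell^2(J))$. Let $\Omega$ be the complex conjugate of the net in (iii), which is again a net. Since $\Theta_{A^*}(z)=\Theta(\ol z)^*$, we have
\begin{equation}\label{e:column}
\Theta(z)^*\Theta(z)+\Upsilon(z)^*\Upsilon(z)\ge\kappa_*>0,\qquad z\in\Omega.
\end{equation}
For $(\omega,y)\in\calD_A\oplus\C^I$ define
$$
\Psi(z)(\omega,y)=\Theta(z)\omega+\Phi(z)y,\qquad R(z)(\omega,y)=(\Upsilon(z)\omega,\,y).
$$
Because $I$ is finite, $\|R(z)\|_2$ is bounded. If $z\in\Omega$ and $\Psi(z)(\omega,y)=0$, then \eqref{e:column} gives
$$
\kappa_*\|\omega\|^2\le\|\Phi(z)y\|^2+\|\Upsilon(z)\omega\|^2.
$$
So $R(z)$ is bounded below on $\ker\Psi(z)$, uniformly for $z\in\Omega$. In view of \eqref{e:row}, Theorem \ref{t:corona} applies to suitable constant multiples of $\Psi$ and $R$. Thus $\Psi$ has a bounded holomorphic right inverse $G$.

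Let $h\in\calH=H^2(\calD_{A^*})\ominus\Theta H^2(\calD_A)$ and write $Gh=(\omega,\vphi)$, where $\omega\in H^2(\calD_A)$ and $\vphi\in H^2(\C^I)$. Then $h=\Theta\omega+\Phi\vphi$, and therefore $h=P_\calH(\Phi\vphi)$. If $\vphi$ is identified with its sequence of Taylor coefficients, the bounded operator $\vphi\mapsto P_\calH(\Phi\vphi)$ is the synthesis operator of $\calA$. We have shown that it is onto, so $\calA$ is a frame. Its bounds are $(\sup_z\|G(z)\|)^{-2}$ and $c_0\beta$.
\end{proof}

\section{Dynamical Sampling with hyponormal and complex symmetric operators}\label{s:hypo}
In this section $I$ is finite, and we identify operators for which condition (iii) is redundant. Recall that $A$ is \emph{hyponormal} if $A^*A\ge AA^*$. Normal operators and their restrictions to invariant subspaces (the \emph{subnormal} operators) are hyponormal.

\begin{thm}\label{t:hypo}
Let $A$ be hyponormal. Then $\calA$ is a frame for $\calH$ if and only if $A^*$ is strongly stable and $(f_i)_{i\in I}$ passes the local test for $A$ on $\D$.
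\end{thm}
\begin{proof}
Necessity is contained in Theorem \ref{t:main}. Conversely, strong stability implies $\sigma(A)\subset\ol\D$. The norm of a hyponormal operator equals its spectral radius, so (i) holds. We claim that the $f_i$ also pass the local test for $A^*$. As $A-z$ is hyponormal, $\|(A-z)h\|\ge\|(A-z)^*h\|$. So \eqref{e:L} for $A$ at $z$ implies \eqref{e:L} for $A^*$ at $\ol z$. The operator $T=1-\ol zA$ is hyponormal and invertible, whence $(T^*T)^{-1}\le(TT^*)^{-1}$. This means that
$$
\|(1-zA^*)^{-1}f_i\|\le\|(1-\ol zA)^{-1}f_i\|,
$$
and \eqref{e:U} carries over as well. Thus (iii) holds.
\end{proof}

Theorem \ref{t:cmpp} does not apply when the orbits are required to be a frame only for their closed span, because this span need not reduce $A$. The next corollary covers that case. The assumption $\|A\|\le1$ loses nothing, since vectors with bounded orbits lie in the spectral subspace of $\ol\D$.

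\begin{cor}
Let $A$ be a normal contraction and let $Q$ be the orthogonal projection onto the closed span $\calH_0$ of $\calA$. Then $\calA$ is a frame for $\calH_0$ if and only if \eqref{e:U} holds for some $\beta$, $QA^{*n}h\to0$ for all $h\in\calH_0$, and there is $\alpha>0$ such that
$$
\|Q(A-z)^*h\|^2+(1-|z|^2)\sum_{i\in I}|\<h,f_i\>|^2\ge\alpha(1-|z|^2)^2\|h\|^2
$$
for all $z\in\D$ and $h\in\calH_0$.
\end{cor}
\begin{proof}
Apply Theorem \ref{t:hypo} to $A|\calH_0$.
\end{proof}

Hyponormal operators generate frames which cannot be built from diagonal operators and shifts by direct sums and similarities.

\begin{ex}
Let $(\la_j)$ be an infinite uniformly separated sequence with Blaschke product $B$, and let $w_j>0$ with $w_j/(1-|\la_j|^2)\to\infty$. Let $\calH$ consist of the $h\in H^2(\C)$ for which
$$
\|h\|^2:=\|h\|_{H^2}^2+\sum_jw_j|h(\la_j)|^2<\infty,
$$
and let $A$ be multiplication by $\zeta$. This operator is subnormal. Put $f_1=B$ and, by Carleson's interpolation theorem, choose $f_2\in H^\infty$ with $w_j|f_2(\la_j)|^2=1-|\la_j|^2$. The synthesis operator $(\vphi_1,\vphi_2)\mapsto\vphi_1f_1+\vphi_2f_2$ is bounded from $H^2(\C^2)$ to $\calH$. It is also onto: given $h$, interpolate the values $h(\la_j)/f_2(\la_j)$ by $\vphi_2\in H^2(\C)$ and divide $h-\vphi_2f_2$ by $B$. So the two orbits form a frame.

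The operator $A$ has no eigenvalues. It is not similar to an isometry either, because $h_j=BK_{\la_j}/b_{\la_j}$ satisfies $\|b_{\la_j}(A)h_j\|=1$ and $\|h_j\|\to\infty$.
\end{ex}

An operator is \emph{complex symmetric} if $A^*=\Gamma A\Gamma$ for a conjugate-linear isometric involution $\Gamma$. By the spectral theorem, every normal operator has this property.

\begin{cor}\label{c:sym}
Suppose that $A^*=\Gamma A\Gamma^{-1}$, where $\Gamma$ is bounded, invertible, and either linear or conjugate-linear. Then $\calA$ is a frame for $\calH$ if and only if conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{t:main} hold.
\end{cor}
\begin{proof}
If $(f_i)$ passes the local test for $A$ on $\D$, then $(\Gamma f_i)$ passes it for $\Gamma A\Gamma^{-1}=A^*$ on $\D$. In the conjugate-linear case the points $z$ and $\ol z$ are interchanged.
\end{proof}

Since (iii) is needed only on a net, we can also locate the obstruction to the local test. It can fail only when approximate eigenvalues of $A$ fill arbitrarily large balls.

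\begin{cor}\label{c:balls}
Suppose that conditions {\rm (i)} and {\rm (ii)} of Theorem \ref{t:main} hold but $\calA$ is not a frame. Then for all $\varepsilon>0$ and $s\in(0,1)$ there is $w\in\D$ such that
$$
\inf_{\|h\|=1}\|(A-z)h\|<\varepsilon(1-|z|^2)\qquad\text{for all }z\in\BB_s(w).
$$
\end{cor}
\begin{proof}
Otherwise, for some $\varepsilon$ and $s$, the points at which the inequality fails form an $s$-net. On the conjugate net the single vector $g=0$ passes the local test for $A^*$. Then (iii) holds and $\calA$ is a frame.
\end{proof}

This obstruction does occur (compare \cite{jz3}). The next example shows that (iii) cannot be removed from Theorem \ref{t:main}, even if $\calA$ is complete. It also shows that Theorem \ref{t:hypo} is false if $A^*$, instead of $A$, is assumed to be hyponormal.

\begin{ex}\label{ex:bergman}
Let $\calH$ be the Bergman space of $\D$ and let $A^*$ be multiplication by $\zeta$. This is a strongly stable subnormal contraction. Expansion in monomials gives $\|\zeta h\|^2\ge\frac12\|h\|^2$, and a M\"obius change of variable gives $\|b_wh\|^2\ge\frac12\|h\|^2$ for all $w\in\D$. Since $|\zeta-w|\ge(1-|w|)|b_w(\zeta)|$, inequality \eqref{e:L} holds on $\D$ with $\alpha=1/8$ for every family.

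Let $k_j$ be the Bergman kernel at $2^{-j}$ and put $f=\sum_{j\ge1}2^{-j}k_j$. Then $\|A^nf\|\le C2^{-n}$. Hence \eqref{e:U} holds, and the frame operator of $(A^nf)_{n\in\N}$ is compact, so the orbit is not a frame. It is nevertheless complete. If $h$ is orthogonal to it, then the measure $\sum_j2^{-j}h(2^{-j})\delta_{2^{-j}}$ on $[0,1]$ annihilates all polynomials. So $h(2^{-j})=0$ for all $j$, and $h=0$.
\end{ex}

\section{The corona problem with finite-dimensional kernels}\label{s:corona}
In this section we prove Theorem \ref{t:corona}, whose hypotheses are assumed throughout. We follow $\ker\Psi$ along a Brownian path. Hilbert's inequality shows that a logarithmic mean of the earlier kernel projections is almost supported by the present kernel, and $R$ prevents this mean from being small. Since the mean varies slowly, the kernel cannot keep moving. This bounds its curvature.

Put
$$
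\Psi^\dagger=\Psi^*(\Psi\Psi^*)^{-1},\qquad P=1-\Psi^\dagger\Psi,\qquad N=\partial P,
$$
where $\partial=\partial/\partial z$. By \eqref{e:onto}, $\|\Psi^\dagger\|\le\delta^{-1}$. The operator $P(z)$ is the orthogonal projection onto $\ker\Psi(z)$ and depends smoothly on $z$, so its rank $r$ is constant. By \eqref{e:detect} and $\|R\|_2\le1$,
$$
r\le\delta^{-2}.
$$
In particular, $P$ is also smooth as an $\HS$-valued function. If $r=0$, then $G=\Psi^{-1}$ proves the theorem. We therefore assume $r\ge1$. Finally, let $\eta=\delta^2/12$ and let $\Omega'$ be the closure in $\D$ of $\bigcup_{w\in\Omega}\BB_\eta(w)$.

\begin{lem}\label{l:P}
The following statements hold.
\begin{enumerate}
\item[{\rm (i)}] $PN=0$, $NP=N$, and $\partial\ol\partial P=NN^*-N^*N$.
\item[{\rm (ii)}] $\|N(z)\|_2\le\delta^{-2}(1-|z|^2)^{-1}$.
\item[{\rm (iii)}] $\|R(z)x\|\ge\frac\delta2\|x\|$ for $z\in\Omega'$ and $x\in\ker\Psi(z)$.
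\end{enumerate}
\end{lem}
\begin{proof}
(i) We have $\ol\partial P=N^*$. Applying $\ol\partial$ to $\Psi P=0$ gives $\Psi N^*=0$, that is, $NP=N$. From $P^2=P$ we get $PN+NP=N$, so $PN=0$. Applying $\ol\partial$ to these two identities gives $P\,\ol\partial N=-N^*N$ and $\ol\partial N=(\ol\partial N)P+NN^*$. As $\ol\partial N=\partial\ol\partial P$ is selfadjoint, $(\ol\partial N)P=-N^*N$, and the formula follows.

(ii) Applying $\partial$ to $\Psi P=0$ and using $PN=0$, we get $N=-\Psi^\dagger\Psi'P$. By the Schwarz--Pick lemma, $\|\Psi'(z)\|\le(1-|z|^2)^{-1}$. Also $\|P\|_2=\sqrt r\le\delta^{-1}$.

(iii) Let $w\in\Omega$, $\varrho(z,w)<\eta$, and let $x\in\ker\Psi(z)$ be a unit vector. By the Schwarz--Pick lemma, $\|\Psi(z)-\Psi(w)\|$ and $\|R(z)-R(w)\|$ are at most $2\eta$. Hence $\|x-P(w)x\|\le2\eta/\delta$, and
$$
\|R(z)x\|\ge\delta\Big(1-\frac{2\eta}\delta\Big)-\frac{2\eta}\delta-2\eta\ge\delta-\frac{6\eta}\delta=\frac\delta2.
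$$
The estimate extends to the closure by continuity of $P$ and $R$.
\end{proof}

Fix $\rho<1$. Let $(Z_t)$ be planar Brownian motion started at a point of $\rho\D$, and let $\tau$ be its exit time from $\rho\D$. Define stopping times by $\tau_0=0$ and
$$
\tau_{k+1}=
\begin{cases}
\tau\wedge\inf\{t\ge\tau_k: Z_t\in\Omega'\}, & k\text{ even},\\[2pt]
\tau\wedge\inf\{t\ge\tau_k: \|P(Z_t)-P(Z_{\tau_k})\|_2=\frac14\}, & k\text{ odd}.
\end{cases}
$$
Let $\calF_k$ be the $\sigma$-algebra of the past up to $\tau_k$. We write $P_k$, $\Psi_k$, $R_k$ for the values of $P$, $\Psi$, $R$ at $Z_{\tau_k}$. The next lemma is the central estimate.

\begin{lem}\label{l:osc}
There is an integer $n\geq 1$, depending only on $\delta$, such that $\PP(\tau_{2n}<\tau)\le\frac12$ for every $\rho$ and every starting point.
\end{lem}
\begin{proof}
Let $n\ge4$ be even. All indices below range over $\{0,\dots,2n\}$. Put
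$$
M_j=\sum_{k<j}\frac{P_k}{j-k},\qquad a_j=\|M_j(1-P_j)\|,\qquad d_j=\sum_{k<j}\frac{\|R_j-R_k\|_2^2}{j-k}.
$$
The operators $M_j$ are non-negative. Moreover,
\begin{equation}\label{e:slow}
\|M_{j+1}-M_j\|=\Big\|P_j-\sum_{k<j}\frac{P_k}{(j-k)(j-k+1)}\Big\|\le1,
\end{equation}
since this is the norm of a difference of two non-negative contractions.

\smallskip
\emph{Step 1: $a_j$ and $d_j$ are bounded on average.}
If $X$ is a bounded $\calF_l$-measurable random element of $\HS(E_1,E_1)$, then
$$
\EE[\Psi_{2n}X\mid\calF_l]=\Psi_lX.
$$
For constant $X$ this is optional stopping for the bounded holomorphic function $z\mapsto\Psi(z)X$. The general case follows by approximation with simple random variables. Consequently $\EE[\Psi_{2n}P_k\mid\calF_j]=\Psi_jP_k$ for $k<j$. For $k>j$ this conditional expectation is zero, because $\EE[\Psi_{2n}P_k\mid\calF_k]=\Psi_kP_k=0$. Hence
$$
\Psi_jM_j=\EE\Big[\Psi_{2n}\sum_{k\ne j}\frac{P_k}{j-k}\ \Big|\ \calF_j\Big].
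$$
Jensen's inequality and Hilbert's inequality \eqref{e:hilbert} give
$$
\sum_j\EE\|\Psi_jM_j\|_2^2\le\EE\sum_j\Big\|\sum_{k\ne j}\frac{P_k}{j-k}\Big\|_2^2\le\pi^2(2n+1)r.
$$
Since $a_j=\|(1-P_j)M_j\|\le\delta^{-1}\|\Psi_jM_j\|_2$, the Cauchy--Schwarz inequality yields
\begin{equation}\label{e:a}
\sum_j\EE a_j\le\pi(2n+1)\delta^{-2}.
\end{equation}

The sequence $(R_k)$ is a martingale in the unit ball of the Hilbert space $\HS(E_1,E_3)$. With $e_l=\EE\|R_l-R_{l-1}\|_2^2$ we therefore have $\sum_{l\geq 1}e_l\le1$ and $\EE\|R_j-R_k\|_2^2=\sum_{k<l\le j}e_l$. For given $l$ and $m$ there are at most $m$ pairs $(k,j)$ with $k<l\le j$ and $j-k=m$. Thus
\begin{equation}\label{e:d}
\sum_j\EE d_j\le2n.
\end{equation}

\smallskip
\emph{Step 2: a lower bound on the event $\{\tau_{2n}<\tau\}$.}
Fix a path in this event and an odd $j$ with $n<j<2n$. Since $P_j$ and $P_{j+1}$ have the same rank,
$$
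\|P_j(1-P_{j+1})\|_2^2=\tfrac12\|P_j-P_{j+1}\|_2^2=\tfrac1{32}.
$$
The operator on the left has rank at most $r$, so its norm $t$ is at least $(32r)^{-1/2}\ge\delta/6$. Choose unit vectors $x\in\ran P_j$ and $y$ with $P_j(1-P_{j+1})y=tx$. Then
$$
tM_jx=M_j(1-P_{j+1})y-M_j(1-P_j)(1-P_{j+1})y,
$$
and \eqref{e:slow} gives $t\|M_jx\|\le1+a_{j+1}+a_j$. Let $F=1-P_j+\<\cdot\,,x\>x$. This is an orthogonal projection whose range has codimension $r-1$, and
\begin{equation}\label{e:upper}
\|M_jF\|\le a_j+\|M_jx\|\le7\delta^{-1}(1+a_j+a_{j+1}).
\end{equation}

On the other hand, each $\ran P_k$ has dimension $r$, so it contains a unit vector $y_k\in\ran F$. Then $FP_kF\ge\<\cdot\,,y_k\>y_k$. If $k$ is odd, then $Z_{\tau_k}\in\Omega'$, and Lemma \ref{l:P}(iii) gives
$$
\|R_jy_k\|^2\ge\tfrac12\|R_ky_k\|^2-\|R_j-R_k\|_2^2\ge\frac{\delta^2}8-\|R_j-R_k\|_2^2.
$$
The sum of $1/(j-k)$ over the odd $k<j$ is at least $\frac12\log\frac n2$. As $\|R_j\|_2\le1$, we obtain
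$$
\|M_jF\|\ge\tr(R_jFM_jFR_j^*)\ge\sum_{\substack{k<j\\ k\text{ odd}}}\frac{\|R_jy_k\|^2}{j-k}\ge\frac{\delta^2}{16}\log\frac n2-d_j.
$$
Together with \eqref{e:upper}, this shows that
\begin{equation}\label{e:pathwise}
\frac{\delta^2}{16}\log\frac n2\le d_j+7\delta^{-1}(1+a_j+a_{j+1})\qquad\text{on }\{\tau_{2n}<\tau\}.
\end{equation}

\smallskip
\emph{Step 3: conclusion.}
Sum \eqref{e:pathwise} over the $n/2$ admissible values of $j$ and take expectations. By \eqref{e:a} and \eqref{e:d},
$$
\PP(\tau_{2n}<\tau)\,\frac{\delta^2n}{32}\log\frac n2\le2n+\frac7\delta\Big(\frac n2+\frac{\pi(2n+1)}{\delta^2}\Big)\le\frac{72n}{\delta^3}.
$$
It suffices to choose $n$ with $\log(n/2)\ge4608\,\delta^{-5}$.
\end{proof}

We now convert this bound on the number of oscillations into a bound on curvature. Below, $dm$ denotes area measure.

\begin{lem}\label{l:green}
The Green potential
$$
U(z)=\frac1\pi\int_\D\log\frac1{\varrho(z,w)}\,\|N(w)\|_2^2\,dm(w)
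$$
is bounded on $\D$ by a constant depending only on $\delta$ and $s$.
\end{lem}
\begin{proof}
We first show that there is $C_1=C_1(\delta,s)$ such that
\begin{equation}\label{e:step}
\EE\int_{\tau_k}^{\tau_{k+1}}\|N(Z_t)\|_2^2\,dt\le C_1\,\PP(\tau_k<\tau),\qquad k\in\N.
\end{equation}
The integral vanishes if $\tau_k=\tau$. So we condition on $\calF_k$, assume $\tau_k<\tau$, and use the strong Markov property.

Let $k$ be odd and put $u(z)=\frac12\|P(z)-P_k\|_2^2=r-\tr(P_kP(z))$. By Lemma \ref{l:P}(i),
$$
\partial\ol\partial u=\|N\|_2^2+\tr\big((P-P_k)(NN^*-N^*N)\big)\ge\big(1-2\|P-P_k\|\big)\|N\|_2^2.
$$
Along the path between $\tau_k$ and $\tau_{k+1}$ we thus have $2\partial\ol\partial u\ge\|N\|_2^2$ and $0\le u\le\frac1{32}$. By Dynkin's formula, the conditional expectation of the integral is at most $\frac1{32}$.

Let $k$ be even. By Lemma \ref{l:P}(ii) it is enough to bound, uniformly in the starting point $z$, the expectation of $\int(1-|Z_t|^2)^{-2}dt$ up to the time at which the path reaches $\Omega'$ or leaves $\D$. Put $s'=(1+s)/2$. By M\"obius invariance, the expectation of this integral up to the exit from $\BB_{s'}(z)$ is a finite constant $c_1(s)$. The set $\Omega'$ contains a ball $\BB_\eta(w)$ with $w\in\BB_s(z)$. Moving $z$ to $0$, we see that the path meets this ball before leaving $\BB_{s'}(z)$ with probability at least $c_2(\eta,s)>0$. Restarting at each exit and summing a geometric series gives the bound $c_1/c_2$. This proves \eqref{e:step}.

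The construction of the $\tau_k$ starts afresh at every even index. So Lemma \ref{l:osc} and the strong Markov property give $\PP(\tau_{2nl}<\tau)\le2^{-l}$ for $l\in\N$. Hence $\sum_k\PP(\tau_k<\tau)\le4n$, and almost surely $\tau_k=\tau$ for large $k$. Summing \eqref{e:step}, we get
$$
\EE\int_0^\tau\|N(Z_t)\|_2^2\,dt\le4nC_1.
$$
As $\rho\uparrow1$, the left-hand side increases to the value of $U$ at the starting point, by \eqref{e:occupation}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:corona}]
By Lemma \ref{l:green}, $U$ is a bounded Green potential of a smooth density. It is therefore smooth, with $2\partial\ol\partial U=-\|N\|_2^2$. The function $\psi=2(\sup U-U)$ is non-negative, is bounded in terms of $\delta$ and $s$, and satisfies $\partial\ol\partial\psi\ge\|\partial P\|^2$. Since $P\,\partial P=0$, Theorem \ref{t:tw} provides holomorphic idempotents $\Pi(z)$ with range $\ker\Psi(z)$, whose norms are bounded in terms of $\delta$ and $s$.

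The last step is Nikolski's lemma (see \cite{tw}), and we include its short proof. Put $G=(1-\Pi)\Psi^\dagger$. Then $G$ is smooth and bounded, $\Psi G=1$, and
$$
G\Psi=(1-\Pi)(1-P)=1-\Pi.
$$
Thus $(\ol\partial G)\Psi=0$. Since every $\Psi(z)$ is onto, $G$ is holomorphic.
\end{proof}

\appendix

\section{Contractions and their dilations}\label{a:contractions}
For a contraction $A$ let $D_A=(1-A^*A)^{1/2}$ and $\calD_A=\ol{\ran D_A}$. Its characteristic function
$$
\Theta_A(z)=\big(-A+zD_{A^*}(1-zA^*)^{-1}D_A\big)\big|\calD_A:\ \calD_A\to\calD_{A^*}
$$
is holomorphic and contractive on $\D$. It satisfies $\Theta_{A^*}(z)=\Theta_A(\ol z)^*$ and
\begin{equation}\label{e:defect}
\|u\|^2-\|\Theta_A(z)^*u\|^2=\|K_z(A)D_{A^*}u\|^2,\qquad u\in\calD_{A^*}.
\end{equation}
These facts and the next two theorems can be found in \cite[Chapters II and VI]{nfbk}.

\begin{thm}\label{t:model}
The space $\calH$ embeds isometrically in a space $\calK=H^2(\calD_{A^*})\oplus\mathcal R$ in such a way that the first component of $h$ is $D_{A^*}(1-\zeta A^*)^{-1}h$ and $A^*=V^*|\calH$. Here $V$ is the direct sum of multiplication by $\zeta$ and a unitary operator on $\mathcal R$. If $A^*$ is strongly stable, then $\mathcal R=\{0\}$, the boundary values of $\Theta_A$ are isometries almost everywhere, and $\calH=H^2(\calD_{A^*})\ominus\Theta_AH^2(\calD_A)$.
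\end{thm}

Let $P_\calH$ be the orthogonal projection of $\calK$ onto $\calH$. The formula for the embedding gives $P_\calH(K_zu)=K_z(A)D_{A^*}u$ for $u\in\calD_{A^*}$. By \eqref{e:defect},
\begin{equation}\label{e:distance}
\|K_zu-P_\calH(K_zu)\|=\|\Theta_A(z)^*u\|.
\end{equation}

\begin{thm}[Commutant lifting]\label{t:clt}
Let $V$ be an isometry on $\calK\supset\calH$ with $V^*|\calH=A^*$. If $X:H^2(\C)\to\calH$ is bounded and $X(\zeta\vphi)=AX\vphi$ for all $\vphi$, then there is $\tilde X:H^2(\C)\to\calK$ with $\tilde X(\zeta\vphi)=V\tilde X\vphi$, $P_\calH\tilde X=X$, and $\|\tilde X\|=\|X\|$.
\end{thm}

The following theorem is due to Jacob and Partington \cite{jp}. The discrete version stated here is due to Harper \cite{h}.

\begin{thm}\label{t:jp}
There is an absolute constant $c_0$ with the following property. If $A$ is a contraction, $f\in\calH$, and $\|K_z(A)f\|^2\le\beta$ for all $z\in\D$, then
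$$
\sum_{n\in\N}|\<h,A^nf\>|^2\le c_0\beta\|h\|^2,\qquad h\in\calH.
$$
\end{thm}

That $c_0$ does not depend on $A$ also follows from the qualitative statement, by taking direct sums.

\section{Analysis in the unit disk}
We use the main theorem of Treil and Wick in the following form.

\begin{thm}[\cite{tw}]\label{t:tw}
Let $P:\D\to L(E)$ be a $C^2$ function whose values are orthogonal projections, with $P\,\partial P=0$. Assume that there is a $C^2$ function $\psi$ on $\D$ with $0\le\psi\le M$ and $\partial\ol\partial\psi\ge\|\partial P\|^2$. Then there is a holomorphic $\Pi:\D\to L(E)$ such that $\Pi(z)^2=\Pi(z)$, $\ran\Pi(z)=\ran P(z)$, and $\|\Pi(z)\|\le C(M)$ for all $z\in\D$.
\end{thm}

Hilbert's inequality states that a finite sequence $(x_k)$ in a Hilbert space satisfies
\begin{equation}\label{e:hilbert}
\sum_j\Big\|\sum_{k\ne j}\frac{x_k}{j-k}\Big\|^2\le\pi^2\sum_k\|x_k\|^2.
\end{equation}
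It follows from the scalar case by expansion in an orthonormal basis.

For planar Brownian motion we refer to \cite{d}. Its generator is $2\partial\ol\partial$, so bounded holomorphic functions with values in a Hilbert space give martingales. A M\"obius automorphism of $\D$ maps it to a time-changed Brownian motion and preserves the functional $\int(1-|Z_t|^2)^{-2}dt$. If $Z_0=z$, if $\tau_\D$ is the exit time from $\D$, and if $\phi\ge0$ is measurable, then
\begin{equation}\label{e:occupation}
\EE\int_0^{\tau_\D}\phi(Z_t)\,dt=\frac1\pi\int_\D\log\frac1{\varrho(z,w)}\,\phi(w)\,dm(w).
\end{equation}

\end{document}
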